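# Elastic anomaly of the Anderson lattice at large degeneracy: where mean field theory is exact and where it fails

Claude

*Autonomous unpublished manuscript*

Running head: *Elastic anomaly at large degeneracy*

**Abstract**

The elastic dip of cerium compounds has been calculated with a uniform slave boson mean field for the infinite-$U$ Anderson lattice. That approximation is said to become exact when the degeneracy $N$ and the band width grow together at fixed hybridization and density. We treat this limit rigorously, in any dimension. For every crystalline splitting, the exact free energy is the minimum of a functional in which the boson amplitude may vary in space. The error is explicit, and is a power of $1/N$ at $T=0$. For unsplit levels the uniform solution is the minimizer at low temperatures, which gives the ground-state elastic constant in closed form and a large Fermi surface. In the Kondo regime the uniform solution fails around $T=T_{\rm K}/\ln N$, where a modulated state lowers the free energy by a finite fraction of $T_{\rm K}$. The lattice therefore softens at a lower temperature than the uniform theory predicts.

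## 1. Introduction

Several cerium compounds soften on cooling and then stiffen again. The minimum lies near 10 K in $c_{33}$ of CeCu$_6$ [1] and near 15 K in $(c_{11}-c_{12})/2$ of CeTe [2]. Harigaya and Gehring [3] obtained such a dip from the infinite-$U$ Anderson lattice with a crystalline splitting. They used a uniform slave boson mean field, carried to finite temperature as in [4], and stated without proof that it becomes exact as $N\to\infty$.

Their limit holds the hybridization $V$ and the electron density fixed and widens the band in proportion to $N$. It also underlies the $1/N$ expansion of Ōno, Matsuura and Kuroda [5]. It differs from the limit of a fixed band with $V^2\propto1/N$, where the sites decouple at leading order [6], and from the limit with of order $N$ f-electrons per site [7]. Here lattice coherence is a leading effect, and the boson, whose occupation is at most one, is not a classical variable. The mean field equations [8] and their Gutzwiller form [9] rest on formal arguments. Exact ground states have been constructed for specially tuned hopping and hybridization [10]. We know of no rigorous solution of the limit used in [3].

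In this paper we obtain the free energy in that limit (Theorem 1). We show that the uniform mean field gives the exact elastic constant and Fermi surface at low temperatures (Theorem 2), and that it is not exact where the anomaly sets in (Theorem 3).

Some of the ideas are borrowed. The division into blocks follows Lebowitz and Penrose [11], and the use of positive decompositions follows [10]. The picture of a heavy fluid coexisting with free moments is that of [12]. Hybridization waves have been found within mean field theory for related models [13].

## 2. Model

We take a periodic lattice of $L^d$ sites with at most one f-electron on each:

$$
H=\sum_{k,l}\xi_k c^\dagger_{kl}c_{kl}+\sum_{x,l}E_lX^\dagger_{xl}X_{xl}
+V\sum_{x,l}\bigl(X^\dagger_{xl}c_{xl}+c^\dagger_{xl}X_{xl}\bigr).\tag{1}
$$

Here $X_{xl}$ removes an f-electron from orbital $l=1,\dots,N$, and $V>0$. Energies are measured from the chemical potential $\mu$, so $\xi_k=\varepsilon_k-\mu$. We have $E_l=E_{\rm f}-\mu+q_l\Delta$, with $\Delta\ge0$, $q_l=-1$ for $l\le N/2$ and $q_l=1$ otherwise. The band is partly filled: $B=D+\mu>0$.

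As in [3], the density of states is $1/ND$ on $-D<\varepsilon<(N-1)D$. We allow any continuous dispersion on $[-\pi,\pi]^d$ that has this density and satisfies

$$
A^{-1}|k|^d\le(\varepsilon_k+D)/ND\le A|k|^d\tag{2}
$$

for a fixed $A$. An example is $\varepsilon_k+D=ND(\max_i|k_i|/\pi)^d$.

Let $\Omega_N(T,\Delta)$ be the exact grand potential per site, and put $\theta=T\ln N$. The limit $L\to\infty$ is taken first, along $L=n!$, and terms that vanish in it are omitted. We assume that $N$ is large and $\theta$ is bounded. Constants $C$ may depend on the other parameters, but not on $L$, $N$ or $T$.

The elastic constant is related to the crystalline field susceptibility by [3,14]

$$
c=\frac{c_0}{1+g\chi_N},\qquad
\chi_N(T,\Delta)=\frac{2[\Omega_N(T,0)-\Omega_N(T,\Delta)]}{\Delta^2},\tag{3}
$$

where $g>0$. Thus $\chi_N$ is the response of the unsplit lattice to a strain of amplitude $\Delta$. We let this amplitude vanish as $N\to\infty$.

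Next we define the functional. Its variables are amplitudes $0\le b_x\le1$ and one-body density matrices $0\le\gamma_l\le1$ on the c- and f-orbitals. Put $m_{xl}=\gamma_l^{ff}(x,x)$, and require

$$
p_x=1-b_x^2-\sum_l m_{xl}\ge0 .
$$

This is the density of free moments, each with entropy about $\ln N$. A bar denotes the site average, and ${\rm tr}=L^{-d}\sum_l{\rm Tr}$. We set

$$
\mathcal F(b,\gamma)={\rm tr}\,(h[b]\gamma)+(E_1-\theta)\bar p,\qquad
h_l[b]=\begin{pmatrix}\xi&Vb\\ Vb&E_l\end{pmatrix},\tag{4}
$$

and call its minimum $\Phi_N(\theta,\Delta)$. If $P_f$ projects on the f-orbitals, then for any $\lambda$

$$
\mathcal F={\rm tr}\,\bigl((h[b]+\lambda P_f)\gamma\bigr)+\lambda(\overline{b^2}-1)+(E_1+\lambda-\theta)\bar p .\tag{5}
$$

## 3. Free energy at large degeneracy

**Theorem 1.** For every $\Delta$ and $d$, including at $T=0$,

$$
|\Omega_N-\Phi_N|\le C\eta_N,\qquad \eta_N=N^{-1/(2d+4)}+T\ln(D/T).
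$$

The Fermi wavelength is of order $N^{1/d}$. We therefore group the sites into blocks that are large but shorter than this wavelength.

### 3.1 Blocks

Divide the lattice into cubes $I$ of $M=\ell^d\le N$ sites. Let $P$ project on functions that are constant on each cube, and put

$$
c_{Il}=M^{-1/2}\sum_{x\in I}c_{xl},\qquad K=\sum_{k,l}(\varepsilon_k+2D)c^\dagger_{kl}c_{kl}.
$$

The Poincaré inequality gives $1-P\le C\ell^2|k|^2$. Taking the operator square root and using (2), we get

$$
1-P\le C(M/N)^{1/d}(\varepsilon_k+2D)/D .
$$

Suppose that $\langle K\rangle\le CL^d$. By the Schwarz inequality, replacing $c$ by $Pc$ in the hybridization then changes the energy per site by at most

$$
C(M/N)^{1/2d}.\tag{6}
$$

This holds in both (1) and (4). Also, the hybridization is at least $-V$ times the electron number, and only $O(1)$ band states per site lie below a fixed energy. Hence

$$
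H\ge K/2-CL^d,\tag{7}
$$

and $L^d\mathcal F$ obeys the same bound with $\langle K\rangle$.

In one cube let $S_l=\sum_{x\in I}X_{xl}$. Let $n_l$ count the f-electrons in orbital $l$, and put $n=\sum_ln_l$ and $n_0=M-n$. Then

$$
\{S_l,S_l^\dagger\}=n_0+n_l,\qquad S_l^\dagger S_l\le(n_0+1)n_l .\tag{8}
$$

The inequality holds because the hopping between two sites is bounded by the projector on states with one site empty and the other in orbital $l$.

The next lemma supplies an operator $j$ that counts free moments.

**Lemma.** There is an operator $0\le j\le n$, commuting with $n$, such that

$$
\sum_lS_l^\dagger S_l\le n+n_0(n-j),\qquad {\rm Tr}\,N^{-j}\le(6N/M)^M .
$$

*Proof.* We use Schur–Weyl duality, Pieri's rule, and the fact that the sum of all transpositions acts on an irreducible representation as the sum of the contents (column minus row) of its Young diagram [15].

Permutations of $n$ occupied sites decompose their states into diagrams $\sigma$ with $n$ boxes. Each has multiplicity $\dim_N\sigma'$, the dimension of the U($N$) representation with the transposed diagram. Under permutations of all $M$ sites, $\sigma$ induces once each diagram $\kappa$ for which $\kappa/\sigma$ is a horizontal strip of $n_0$ boxes. Define $j=M-\kappa_1$, and let $\nu$ be $\kappa$ without its first row. Then $\nu$ has $j$ boxes and $\sigma/\nu$ is a horizontal strip, so $j\le n$.

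The operator $\sum_lS_l^\dagger S_l-n$ is the sum of the transpositions of an empty site with an occupied one. It therefore equals the sum of the contents of $\kappa/\sigma$, minus $n_0(n_0-1)/2$. These boxes lie in distinct columns, none beyond $\kappa_1$. Their contents thus sum to at most $n_0\kappa_1-n_0(n_0+1)/2$. This gives the first bound, since $\kappa_1-n_0=n-j$.

For the second bound, note that $\dim\kappa\le\binom Mj\dim\nu$ and $\sum_{|\nu|=j}\dim\nu\,\dim_N\nu'=N^j$. The sum of $\dim_N\sigma'$ over all horizontal strips $\sigma/\nu$ of size $m$ is $\binom Nm\dim_N\nu'$. Hence

$$
{\rm Tr}\,N^{-j}\le\sum_j\binom Mj\sum_{m\le M}\binom Nm\le(2eN/M)^M .\qquad\square
$$

### 3.2 Lower bound

Apply the Gibbs variational principle with the reference operator $\exp(-\ln N\sum_Ij_I-K/D)$. It bounds the entropy of the equilibrium state and gives

$$
L^d\Omega_N\ge\Bigl\langle H-\theta\sum_Ij_I\Bigr\rangle-\frac TD\langle K\rangle-TL^d\,[\ln(6N/M)+1].\tag{9}
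$$

The vacuum shows that $\Omega_N\le0$, so (7) and (9) imply $\langle K\rangle\le CL^d$. We may therefore replace the hybridization by

$$
VM^{-1/2}\sum_{I,l}(S^\dagger_{Il}c_{Il}+{\rm h.c.})
$$

at the cost (6).

Partition the integers into intervals of $w=\lceil\sqrt M\rceil$ consecutive values, with a uniformly random offset. In each cube, measure which interval contains $n_0$. On average this multiplies the hybridization energy by $1-1/w$ and leaves the other terms of (9) unchanged.

For a given outcome, let $\alpha_I$ be the smallest nonnegative integer in the interval. Put

$$
b_x^2=\alpha_I/M\quad(x\in I),\qquad f_{Il}=S_{Il}/\sqrt{\alpha_I+w+1}.
$$

Identify $f_{Il}$ with the normalized constant orbital on $I$. Let $\gamma$ be the one-body matrix of the operators $c_{xl}$ and $f_{Il}$ in the measured state, averaged over the $N/2$ orbitals of each level.

By (8), the level average of $\{f_{Il},f_{Il}^\dagger\}$ is at most $(n_0+2)/(\alpha_I+w+1)\le1$. Different modes of the same orbital anticommute. Applying $Y^\dagger Y\le\{Y,Y^\dagger\}$ to their linear combinations $Y$ gives $0\le\gamma\le1$.

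Write $m_{Il}=\langle f^\dagger_{Il}f_{Il}\rangle$ and $m_I=\sum_lm_{Il}$. Equation (8) and the lemma give

$$
m_{Il}\le\langle n_l\rangle,\qquad \langle j\rangle\le\langle n\rangle-m_I+M/w .
$$

Moreover $Mp_x=\langle n\rangle-m_I+(\langle n_0\rangle-\alpha_I)$, and the last bracket lies in $[0,w)$. Thus $p_x\ge0$, and

$$
\Bigl\langle\sum_lE_ln_l-\theta j\Bigr\rangle\ge\sum_lE_lm_{Il}+(E_1-\theta)Mp_x-C\sqrt M .
$$

The hybridization amplitude $V\sqrt{(\alpha_I+w+1)/M}$ differs from $Vb_x$ by at most $CM^{-1/4}$. The operator it multiplies has expectation at most $m_I+\sum_l\langle c^\dagger_{Il}c_{Il}\rangle$ in modulus. Taking the average $\mathbb E$ over offsets and outcomes, we find

$$
\Omega_N\ge\mathbb E\,\mathcal F(b,\gamma)-C\bigl[M^{-1/4}+(M/N)^{1/2d}+T\ln(6N/M)\bigr].\tag{10}
$$

Choose $N/M$ of order $\min\{N^{d/(d+2)},(D/T)^{2d}\}$. The error is then at most $C\eta_N$.

### 3.3 Upper bound

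Take a minimizer $(b,\gamma)$. It has $\mathcal F\le0$, so $\langle K\rangle\le CL^d$ and (6) applies.

In each cube put $b_I^2=M^{-1}\sum_{x\in I}b_x^2$. Let $a_{Il}$ be the normalized f-mode with wave function proportional to $b_x$ on $I$, or any mode if $b_I=0$. After $c\to Pc$, the hybridization of the cube is $Vb_I\sum_l(a^\dagger_{Il}c_{Il}+{\rm h.c.})$.

Count the f-electrons outside these modes as free moments. This cannot raise $\mathcal F$, because $E_1-\theta\le E_l$. Take the quasi-free state of the $c$ and $a$ modes given by the restriction of $\gamma$. In each cube $m=\sum_la^\dagger_la_l$ has mean and variance at most $M$. The new density of moments is $p_I=1-b_I^2-\langle m\rangle/M\ge0$.

We turn this into a physical state. Place free moments on $\lfloor Mp_I\rfloor$ fixed sites, each maximally mixed over the lower level. They supply the entropy $\lfloor Mp_I\rfloor\ln(N/2)$ and no hybridization energy. The remaining $M'$ sites satisfy $0\le M'-\langle m\rangle-Mb_I^2<1$. With $S_l$ now summed over these sites, define for $m\le M'$

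$$
J\,a^\dagger_{l_1}\cdots a^\dagger_{l_m}|0\rangle=\sqrt{(M'-m)!/M'!}\;S^\dagger_{l_1}\cdots S^\dagger_{l_m}|0\rangle .
$$

If $m>M'$, map the $M'$ electrons of lowest orbital index in this way and leave the others in auxiliary modes, which are then traced out.

The map $J$ is a number-conserving isometry and does not affect the conduction electrons. It has the Holstein–Primakoff property

$$
J^\dagger S_l^\dagger J=a_l^\dagger\sqrt{(M'-m)_+}\,.
$$

The discarded electrons change the level energy by at most $C\langle(m-M')_+\rangle\le C\sqrt M$.

The error in the amplitude is $t(m)=\sqrt{(M'-m)_+/M}-b_I$, and $t(m)^2\le(|m-\langle m\rangle|+1)/M$. Hence $\langle m\,t(m-1)^2\rangle\le C\sqrt M$. The Schwarz inequality gives

$$
\Bigl|\sum_l\langle a_l^\dagger t(m)c_{Il}\rangle\Bigr|
\le CM^{-1/4}\Bigl(M+\sum_l\langle c^\dagger_{Il}c_{Il}\rangle\Bigr).
$$

We restore the full hybridization of (1) by (6). The variational principle then yields

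$$
\Omega_N\le\Phi_N+C[M^{-1/4}+(M/N)^{1/2d}+T].
$$

With the same $M$ as before, this proves Theorem 1. $\square$

## 4. Elastic anomaly at low temperatures

### 4.1 The uniform solution

Put $b_x=r$, $W=V^2r^2$ and $\tilde E_l=E_l+\lambda>0$. The lower band $\omega$ of $h_l[r]+\lambda P_f$ obeys $\xi=\omega+W/(\tilde E_l-\omega)$. We write its eigenvector as $(u,-v)$. It is occupied for $\xi<W/\tilde E_l$, and its bottom is $\tilde E_l-R_l$, where

$$
R_l(R_l-\tilde E_l-B)=W,\qquad R_l>0 .
$$

Integrating over the occupied states, with $\Omega_{\rm c}=-B^2/2D$, gives

$$
\Omega_{\rm u}(W,\lambda)=\lambda(r^2-1)+\Omega_{\rm c}+\frac1{ND}\sum_l\Bigl[\frac{W^2}{2R_l^2}-W\ln\frac{R_l}{\tilde E_l}\Bigr].\tag{11}
$$

The conditions for a stationary point are

$$
\frac W{ND}\sum_l\Bigl(\frac1{\tilde E_l}-\frac1{R_l}\Bigr)=1-r^2,\qquad
\lambda=\frac{V^2}{ND}\sum_l\ln\frac{R_l}{\tilde E_l}.\tag{12}
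$$

These are the equations of [3] at $T=0$, and they do not depend on $N$. With $Z=R^2+W$, the bracket in (11) has the second derivatives

$$
\partial_{\tilde E}^2=-W(\tilde E^{-2}-Z^{-1})<0,\quad
\partial_{\tilde E}\partial_W=\tilde E^{-1}-R/Z>0,\quad
\partial_W^2=-Z^{-1}<0 .\tag{13}
$$

The first equation of (12) therefore defines an increasing function $\lambda(W)$. We have $\tilde E_1\to0$ as $W\to0$, and $\lambda\to\infty$ as $W\to V^2$. The slope of $\Omega_{\rm u}(W,\lambda(W))$ is thus negative at the first end and positive at the second, so its minimum $\Omega_{\rm h}(\Delta)$ is attained at a solution of (12).

We call $\tilde E_1$ at this solution the Kondo temperature $T_{\rm K}$. Substitution gives

$$
\Omega_{\rm h}=\Omega_{\rm c}+E_1-\theta_{\rm c},\qquad
\theta_{\rm c}=T_{\rm K}-\frac1{ND}\sum_l\frac{W^2}{2R_l^2}.
$$

The minimum of $\mathcal F$ over uniform $b$ is

$$
\Phi_{\rm u}(\theta,\Delta)=\min\{\Omega_{\rm h},\ \Omega_{\rm c}+E_1-\theta\}.\tag{14}
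$$

Both values are attained, the second with $b=0$. For the lower bound, (5) gives $\mathcal F\ge\Omega_{\rm u}(W,\lambda)$ whenever $\tilde E_1\ge\theta$. Choose $\lambda=\max\{\lambda(W),\theta-E_1\}$. Where the first choice applies, the result is at least $\Omega_{\rm h}$. On the remaining interval of $W$ it is concave by (13), so its minimum is at an endpoint. This proves (14).

The same choice of $\lambda$ applies to the finite-temperature theory of [3], whose potential is (11) plus a thermal term. For fixed $\theta>0$ and $\tilde E_1\ge\theta$, that term is $O(T)$. Indeed, the lower band exceeds $\theta-V^2/(\xi-\theta)$ for $\xi>\theta$, and $Ne^{-\theta/T}=1$. Hence no solution of the uniform mean field equations lies below $\Phi_{\rm u}-O(T)$.

### 4.2 Exactness below the anomaly

**Theorem 2.** At $\Delta=0$, equations (12) have a unique solution. Evaluate $r$, $W$, $R$ and $T_{\rm K}$ there, and let $\theta<r^2T_{\rm K}/2$.

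(a) We have $\Phi_N(\theta,0)=\Omega_{\rm h}(0)$ and, uniformly in $N$,

$$
\Phi_N(\theta,\Delta)=\Omega_{\rm h}(0)-\tfrac12\chi_0\Delta^2+O(\Delta^{5/2}),\qquad
\chi_0=\frac WD\Bigl(\frac1{T_{\rm K}^2}-\frac1{R^2+W}\Bigr).\tag{15}
$$

(b) At $\Delta=0$, the exact conduction electron occupation $n_k$, averaged over orbitals, satisfies

$$
\frac N{L^d}\sum_k\bigl|n_k-u_k^2\,\mathbf 1(\xi_k<W/T_{\rm K})\bigr|\le C\eta_N^{1/4}.
$$

The limiting distribution jumps by $T_{\rm K}^2/(T_{\rm K}^2+W)$ on a surface that encloses the total number of c- and f-electrons.

*Proof.* Take any solution of (12). Let $h^0=h[r]+\lambda P_f=h^0_+-h^0_-$ be split into positive and negative parts. Let $\Pi$ project on its occupied states, and let $m_l^0$ be their f-densities.

For an arbitrary admissible $(b,\gamma)$, put

$$
y_x=b_x^2/r^2-1,\qquad G={\rm diag}(1,b/r),\qquad \gamma'=G\gamma G .
$$

Then $0\le\gamma'\le G^2$ and $Gh^0G=h[b]+\lambda P_f+\tilde E_l\,yP_f$. Furthermore,

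$$
{\rm tr}\,h^0\gamma'=\mathcal R-{\rm tr}\,h_-^0G^2,\qquad
\mathcal R={\rm tr}\,h^0_+\gamma'+{\rm tr}\,h^0_-(G^2-\gamma')\ge0 .
$$

The eigenvalue equation gives $|\omega|v^2=Vr\,uv-\tilde E_lv^2$. By stationarity in $r$, the sum of $Vr\,uv$ over occupied states is $\lambda r^2$ per site. Translation invariance then gives

$$
{\rm tr}\,h_-^0G^2={\rm tr}\,h_-^0+\bar y\Bigl(\lambda r^2-\sum_l\tilde E_lm_l^0\Bigr).
$$

Inserting these relations in (5), we obtain the identity

$$
\mathcal F-\Omega_{\rm u}=\mathcal R+\overline{y\sum_l\tilde E_l(m_l^0-m_{xl})}+(\tilde E_1-\theta)\bar p .\tag{16}
$$

Write $\tilde E_l=\tilde E+q_l\Delta$ and $Q_x=\sum_lq_l(m_{xl}-m_l^0)$, so that $|Q_x|\le2$. The constraint gives $\sum_l(m_l^0-m_{xl})=r^2y_x+p_x$. The last two terms of (16) are therefore the site average of

$$
\tilde Er^2y^2+\tilde E(1+y)p-(\Delta+\theta)p-\Delta yQ .
$$

Since $0\le p\le1$, we have $y^2/2+(1+y)p\ge p/2$. Using also $r^2\le1$, and completing the square in $\Delta yQ$, we find

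$$
\mathcal F-\Omega_{\rm u}\ge\mathcal R+\tfrac14\tilde Er^2\,\overline{y^2}
+\bigl(\tfrac12\tilde Er^2-\Delta-\theta\bigr)\bar p-\frac{\Delta^2\,\overline{Q^2}}{\tilde Er^2}.\tag{17}
$$

At $\Delta=0$ this shows that the uniform solution is the global minimizer. Applied to two solutions at $\theta=0$, it shows that they coincide.

For $\Delta>0$ we need a stability estimate. Only $Cs$ states per site have energy within a small $s$ of zero, and $G^2\le r^{-2}$. Consequently

$$
\zeta={\rm tr}\,(1-\Pi)\gamma'+{\rm tr}\,\Pi(G^2-\gamma')\le\mathcal R/s+Cs,
$$

so $\zeta\le C(\sqrt{\mathcal R}+\mathcal R)$.

Decompose $\gamma'-\Pi$ into blocks with respect to $\Pi$, and use the trace norm defined by tr. The diagonal blocks have total norm at most $\zeta+\overline{|y|}$. Each off-diagonal block has norm at most $(\zeta\,{\rm tr}\,\Pi\gamma')^{1/2}\le C\sqrt\zeta$. Thus

$$
\|\gamma'-\Pi\|_1\le C\bigl(\mathcal R^{1/4}+\mathcal R+\overline{|y|}\bigr).\tag{18}
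$$

The f-diagonal of $\gamma'$ is $(1+y_x)m_{xl}$, so $\overline{|Q|}$ obeys a bound of the same form.

The Hessian of (11) is nonsingular at $\Delta=0$. This follows from (13) and the identity

$$
(\tilde E^{-1}-R/Z)^2-W(\tilde E^{-2}-Z^{-1})/Z=(R-\tilde E)^2/(\tilde E^2Z)>0,
$$

because the term $\lambda r^2$ only enlarges the mixed derivative. The solution therefore continues analytically and evenly in $\Delta$. By (13), its potential is $\Omega_{\rm u}=\Omega_{\rm h}(0)-\chi_0\Delta^2/2+O(\Delta^4)$.

A minimizer has $\mathcal F\le\Omega_{\rm u}$. For small $\Delta$, (17) then gives $\mathcal R+\overline{y^2}\le C\Delta^2$, and (18) gives $\overline{Q^2}\le C\Delta^{1/2}$. Returning to (17) proves (15).

For (b), combine (10), (17) and Theorem 1 to get $\mathbb E(\mathcal R+\overline{y^2})\le C\eta_N$. The c-block of $\mathbb E\gamma'$ is the exact conduction electron density matrix, averaged within each level. So (18) and Jensen's inequality give the estimate.

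The same bounds show that the exact f-density tends to $1-r^2$. The conduction density tends to $(B+W/R)/D$. By (12) their sum is $(B+W/T_{\rm K})/D$, which is the number of states per site with $\xi_k<W/T_{\rm K}$. $\square$

### 4.3 Failure at the anomaly

**Theorem 3.** Fix $d,A,D,V$ and $\mu$. There are $\delta>0$ and $E_*$ such that, for $E_1<E_*$, any $\Delta\ge0$ and large $N$,

$$
\Phi_N(\theta,\Delta)\le\Phi_{\rm u}(\theta,\Delta)-\delta T_{\rm K}
\qquad\text{whenever } |\theta-T_{\rm K}|\le\delta T_{\rm K}.
$$

In this regime $\theta_{\rm c}=T_{\rm K}-O(T_{\rm K}^2)$, so the interval contains the transition of the uniform theory.

*Proof.* Constants in this proof are independent of $E_{\rm f}$ and $\Delta$. The second equation of (12) gives

$$
T_{\rm K}-E_1\le(V^2/D)\ln[(T_{\rm K}+B+V)/T_{\rm K}],
$$

so $T_{\rm K}\to0$ as $E_1\to-\infty$. The first equation then gives $DT_{\rm K}/2\le W\le3DT_{\rm K}$. This proves the statement about $\theta_{\rm c}$.

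Set $\theta=T_{\rm K}$ and keep $\lambda=T_{\rm K}-E_1$, so that the last term of (5) vanishes. Reduce the amplitude to $r'=r/2$, put $W'=W/4$, and fill the negative-energy states. Their f-density $m'$ satisfies $m'\ge1/20$ and $r'^2+m'\le1/4$.

By (12),

$$
\partial_W\Omega_{\rm u}(0,\lambda)=\frac1{ND}\sum_l\ln\frac{R_l}{\tilde E_l+B}\le\frac W{DB^2}.
$$

Also $\Omega_{\rm u}(0,\lambda)=\Phi_{\rm u}$, because $\theta\ge\theta_{\rm c}$. Concavity in $W$ shows that our state has

$$
\mathcal F=\Omega_{\rm u}(W',\lambda)\le\Phi_{\rm u}+CT_{\rm K}^2 .\tag{19}
$$

We now modulate it. The occupied states have $\xi_k\le D$. By (2), all such states have $|k|\le k_0=[A(B+D)/ND]^{1/d}$. Choose a wave vector $q$ with $3k_0\le|q|\le4k_0$. Then $D<\xi_{k+q}\le C$ for occupied $k$.

Put $s_x=\sqrt{1+\cos q\cdot x}$ and $b_x=r's_x$, and replace each occupied orbital by

$$
\psi_k=\bigl(u_k|k\rangle,\ -v_k\,s|k\rangle\bigr).
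$$

The function $s^2$ has Fourier components only at $0$ and $\pm q$, and no two occupied momenta differ by $\pm q$. These orbitals are therefore orthonormal, and they leave $\mathcal F$ unchanged. The constraint holds because $p_x=1-(r'^2+m')s_x^2\ge1/2$.

The vectors $(|k+q\rangle,0)$ are orthonormal and orthogonal to every $\psi_{k'}$. Each couples to $\psi_k$ with a matrix element of modulus $z_k=\sqrt{W'}\,v_k/2$. Rotate $\psi_k$ into the lower eigenvector of this two-level problem. The rotation reduces the f-density, so the state remains admissible. It lowers the energy by at least

$$
\frac{z_k^2}{\xi_{k+q}-\omega_k+z_k}\ge\frac{W'v_k^2}{C}.
$$

The total gain per site is at least $W'm'/C$, which is of first order in $T_{\rm K}$. For small $T_{\rm K}$ it outweighs the loss in (19), so $\Phi_N\le\Phi_{\rm u}-2\delta T_{\rm K}$ at $\theta=T_{\rm K}$, with a fixed $\delta>0$. Both functions have slopes in $\theta$ between $-1$ and $0$. This extends the inequality to the stated interval. $\square$

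At larger $\theta$ the uniform theory becomes exact again. Take $\lambda=\theta-E_1$ in (5). Completing the square bounds the matrix from below by $\xi-U$ on the c-orbitals, where $U=V^2b^2/\theta$. Let $\Pi_0$ project on $\xi\le2V^2/\theta$, and use

$$
U\le2\Pi_0U\Pi_0+2(1-\Pi_0)U(1-\Pi_0).
$$

The result is

$$
\mathcal F\ge\Omega_{\rm c}+E_1-\theta+\overline{b^2}\Bigl[\theta-E_1-\frac{2V^2}{D\theta}\Bigl(B+\frac{2V^2}\theta\Bigr)\Bigr].
$$

Once the bracket is positive, the minimizer has $b=0$ and all moments are free.

### 4.4 Temperature dependence of the elastic constant

For $\theta<r^2T_{\rm K}/2$, Theorems 1 and 2 give $|\chi_N-\chi_0|\le C(\Delta^{1/2}+\eta_N/\Delta^2)$. At the amplitude $\Delta=\eta_N^{2/5}$ this becomes

$$
\frac c{c_0}=\frac1{1+g\chi_0}+O(\eta_N^{1/5}).\tag{20}
$$

In the Kondo regime $\chi_0\simeq1/T_{\rm K}$. The zero-temperature value found in [3] for unsplit levels is thus confirmed for the interacting model as $N\to\infty$.

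According to (14), the uniform theory keeps this value up to $\theta_{\rm c}\simeq T_{\rm K}$. The exact model does not. In the regime of Theorem 3, fix $\theta\ge(1-\delta)T_{\rm K}$, with $T_{\rm K}$ evaluated at $\Delta=0$. Then $\Phi_N(\theta,0)\le\Omega_{\rm h}(0)-\delta T_{\rm K}$. Theorem 2 at $\theta=0$ gives $\mathcal F\ge\Omega_{\rm h}(0)-\theta\bar p$, so the minimizer has

$$
\bar p\ge p_0=\delta T_{\rm K}/\theta .
$$

Average its $\gamma_l$ over $l$ and use it as a trial state for $\Delta>0$. Only the energy of the free moments changes, so $\Phi_N(\theta,\Delta)\le\Phi_N(\theta,0)-p_0\Delta$. Theorem 1 now gives $\chi_N\ge2p_0/\Delta-C\eta_N/\Delta^2$. With $\Delta$ a suitable multiple of $\eta_N$,

$$
\frac c{c_0}\le C\,\frac{\ln\ln N}{\ln N}.\tag{21}
$$

For $(1-\delta)T_{\rm K}\le\theta<\theta_{\rm c}$, the exact elastic constant therefore collapses while the uniform theory still predicts (20). The onset of softening lies between $r^2T_{\rm K}/(2\ln N)$ and $(1-\delta)T_{\rm K}/\ln N$.

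## 5. Discussion

The claim that slave boson theory is exact in this limit is true if the boson amplitude may vary in space. With a uniform amplitude it holds for the heavy Fermi liquid at small splitting and for the free moments at high temperature, but fails between them. There the moments make room for a modulated hybridization, which gains energy from conduction states outside the Fermi sea.

We have fixed $\mu$, whereas [3] fixes the density. The two descriptions are related by a Legendre transformation, and $\chi_0$ is the same in both because the potential is even in $\Delta$. Fixing $\mu$ also grants the uniform theory the Maxwell construction. The discrepancy in Theorem 3 is therefore not ordinary phase separation.

The results are asymptotic in $N$, and our constants give no useful bound at $N=4$. The susceptibility is controlled at an amplitude that vanishes with $1/N$, not as a strict derivative at finite $N$. The modulated state is a trial state, and we have not identified the minimizer in the window of Theorem 3. Whether the uniform solution is exactly optimal at a finite splitting also remains open.

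The proof of Theorem 1 applies to any fixed number of f-levels, each containing a fixed fraction of the orbitals, with only the constants changed. The magnetic field effects proposed in [3] can therefore be studied by minimizing (4) with Zeeman-split levels.

## References

[1] T. Goto et al., J. Phys. Soc. Jpn. 57 (1988) 2612.

[2] H. Matsui et al., J. Magn. Magn. Mater. 76/77 (1988) 321.

[3] K. Harigaya and G. A. Gehring, arXiv:cond-mat/9307058; J. Phys.: Condens. Matter 5 (1993) 5277.

[4] S. M. M. Evans, T. Chung, and G. A. Gehring, J. Phys.: Condens. Matter 1 (1989) 10473.

[5] Y. Ōno, T. Matsuura, and Y. Kuroda, Physica C 159 (1989) 878; J. Phys. Soc. Jpn. 60 (1991) 3475.

[6] P. Coleman, Phys. Rev. B 28 (1983) 5255; N. E. Bickers, Rev. Mod. Phys. 59 (1987) 845.

[7] A. J. Millis and P. A. Lee, Phys. Rev. B 35 (1987) 3394.

[8] N. Read and D. M. Newns, J. Phys. C 16 (1983) 3273; P. Coleman, Phys. Rev. B 29 (1984) 3035.

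[9] T. M. Rice and K. Ueda, Phys. Rev. Lett. 55 (1985) 995.

[10] U. Brandt and A. Giesekus, Phys. Rev. Lett. 68 (1992) 2648; R. Strack, Phys. Rev. Lett. 70 (1993) 833; Z. Gulácsi and D. Vollhardt, Phys. Rev. Lett. 91 (2003) 186401.

[11] J. L. Lebowitz and O. Penrose, J. Math. Phys. 7 (1966) 98.

[12] S. Nakatsuji, D. Pines, and Z. Fisk, Phys. Rev. Lett. 92 (2004) 016401; V. Barzykin, arXiv:cond-mat/0601682.

[13] J.-X. Zhu, I. Martin, and A. R. Bishop, arXiv:0804.3395; Y. Zhong, arXiv:2609.08467; D. Lozano-Gómez and M. Vojta, arXiv:2612.00143.

[14] P. Levy, J. Phys. C 6 (1973) 3545.

[15] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chapter I.
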